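\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nw}[1]{\Vert #1\Vert_{w}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}
\title{Signed solutions to nonlocal parabolic equations}
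\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study global solutions of arbitrary sign to nonlocal parabolic equations of order $2s$. First, we extend the Widder-type theorem of Liao and Weidner for bounded measurable coefficients, replacing nonnegativity by a one-sided condition which is necessary and sufficient. Second, we answer their uniqueness question for the fractional heat equation: signed solutions are determined by their initial trace if and only if $s<\frac12$. For $s\ge\frac12$ we find the exact growth condition at the initial time that restores uniqueness. Third, we show that for bounded measurable coefficients, integrability in time of the tail is the optimal condition for uniqueness, for every $s\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

The Cauchy problem for the heat equation
\begin{equation}\label{eq:heat}
\partial_t u-\Delta u=0\quad\text{in }(0,T)\times\R^d
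\end{equation}
has nontrivial solutions with zero initial datum \cite{Tyc35}. There are three classical ways to rule them out.
\begin{itemize}
\item[(i)] One prescribes a sign. Nonnegative solutions are integrals of the fundamental solution against their initial trace \cite{Wid44}, also for measurable coefficients \cite{Aro68}.
\item[(ii)] One restricts the growth as $|x|\to\infty$, uniformly in time. The optimal condition is due to T\"acklind \cite{Tac36}.
\item[(iii)] One allows the bounds to degenerate as $t\searrow0$, but not too fast. Uniqueness holds if $|u|\le C\exp(t^{-\beta})$ for some $\beta<1$ \cite{Chu99}, and it fails for $\beta=1$ \cite{ChKi94}. See \cite{Fer03} for variable coefficients.
\end{itemize}
For nonlocal equations, a restriction of type (ii) is needed at positive times just to make sense of the operator. In this article we determine how far (i) can be relaxed for such equations, and we find the sharp form of (iii).

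\subsection{Nonlocal equations and the role of the sign}

Let $d\ge1$, $s\in(0,1)$ and $T\in(0,\infty)$. We consider
\begin{equation}\label{eq:PDE}
\partial_tu-\cL_tu=0\quad\text{in }(0,T)\times\R^d,\qquad
\cL_tu(x)=\mathrm{p.v.}\int_{\R^d}(u(y)-u(x))K(t;x,y)\d y.
\end{equation}
The kernel $K\ge0$ is measurable and symmetric in $(x,y)$. Given $0<\lambda\le\Lambda$, we impose for all $t$ the upper bound
\begin{equation}\label{eq:up}
K(t;x,y)\le\Lambda|x-y|^{-d-2s}
\end{equation}
and, for all balls $B\subset\R^d$ and $v\in H^s(B)$, the coercivity condition
\begin{equation}\label{eq:coer}
\iint_{B\times B}|v(x)-v(y)|^2K(t;x,y)\d y\d x\ge\lambda[v]^2_{H^s(B)}.
\end{equation}
Set $w(x)=(1+|x|)^{-d-2s}$ and let $\nw{f}=\int|f|w\d x$ be the norm of $L^1(\R^d;w)$. We write $\cM_w$ for the set of signed Radon measures $\mu$ with $\int w\d|\mu|<\infty$, and $\cU$ for the set of weak solutions to \eqref{eq:PDE} with
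\begin{equation}\label{eq:class}
u\in L^\infty(I;L^2_{\loc}(\R^d))\cap L^2(I;H^s_{\loc}(\R^d))\cap L^1(I;L^1(\R^d;w))
\end{equation}
for $I=(\eps,T)$ and every $\eps\in(0,T)$. Thus nothing is assumed at $t=0$. A Radon measure $\mu$ is the \emph{initial trace} of $u$ if $u(t)\to\mu$ vaguely as $t\searrow0$, that is, when tested against $C_c(\R^d)$.

Liao and Weidner \cite[Theorem 1.1]{LW25} proved that every \emph{nonnegative} $u\in\cU$ has an initial trace $\mu\in\cM_w$ and is given by
\begin{equation}\label{eq:rep}
u(t,x)=\int_{\R^d}p_{0,t}(x,y)\d\mu(y),
\end{equation}
where $p$ is the fundamental solution. For signed solutions they obtained uniqueness when \eqref{eq:class} holds with $I=(0,T)$ \cite[Proposition A.1]{LW25}. They asked whether this extra assumption can be dropped, and pointed out that the question is open even for $\cL_t=-(-\Delta)^s$ \cite[Remark 1.2]{LW25}.

\subsection{A Widder-type theory for signed solutions}

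Our first result characterizes the solutions of the form \eqref{eq:rep}. We write $u_\pm=\max\{\pm u,0\}$, and $\nu=\nu_+-\nu_-$ for the Jordan decomposition of a measure.

\begin{theorem}[Widder-type theorem for signed solutions]\label{thm:widder}
Let $K$ satisfy \eqref{eq:up} and \eqref{eq:coer}.
\begin{itemize}
\item[(i)] For $u\in\cU$ the following are equivalent.
\begin{itemize}
\item[(a)] $u$ has an initial trace $\mu\in\cM_w$, and \eqref{eq:rep} holds.
\item[(b)] $\liminf_{t\searrow0}\nw{u_-(t)}<\infty$.
\item[(c)] Along some sequence $\tau_n\searrow0$, $u(\tau_n)$ converges vaguely to a Radon measure $\nu$ with $\nu_-\in\cM_w$, and
\begin{equation}\label{eq:one-sided}
\int_0^T\nw{u_-(t)}\d t<\infty.
\end{equation}
\end{itemize}
\item[(ii)] Let $u_1,u_2\in\cU$ satisfy \eqref{eq:one-sided} and have initial traces $\mu_1\le\mu_2$, of arbitrary growth. Then $u_1\le u_2$. In particular, solutions satisfying \eqref{eq:one-sided} are determined by their initial trace.
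\end{itemize}
\end{theorem}

We compare this with earlier work.
\begin{itemize}
\item The case $u_-\equiv0$ of (i) is \cite[Theorem 1.1(i)]{LW25}. Our proof does not use that result, nor a weak Harnack inequality. It does use the fundamental solution and the existence statement \cite[Theorem 1.1(ii)]{LW25}.
\item Part (ii) contains \cite[Proposition A.1]{LW25}. Of the three conditions in \eqref{eq:class}, the first two are no longer required up to $t=0$, and the third is required only for $u_-$.
\item Widder-type theories for the fractional Laplacian \cite{BPSV14,BSV17} and for a class of L\'evy operators \cite{GQSV25} also contain uniqueness results for signed solutions. They assume that the weighted norm of $u(t)$ is integrable or bounded up to $t=0$.
\end{itemize}

\subsection{Sharp uniqueness classes for the fractional heat equation}

Next, we go beyond integrability in time. A \emph{majorant} is a nonincreasing function $M:(0,T)\to[e,\infty)$. We call it a \emph{uniqueness majorant} for $K$ if $u\equiv0$ is the only $u\in\cU$ with zero initial trace such that $\nw{u(t)}\le CM(t)$ in $(0,T)$ for some $C$. The relevant condition turns out to be
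\begin{equation}\label{eq:star}
\begin{cases}
\text{no restriction on }M&\text{if }s<\frac12,\\[3pt]
\displaystyle\int_0^T\log\log M(t)\d t<\infty&\text{if }s=\frac12,\\[9pt]
\displaystyle\int_0^T\Big(\frac{\log M(t)}{t}\Big)^{1-\frac1{2s}}\d t<\infty&\text{if }s>\frac12.
\end{cases}
\end{equation}

\begin{theorem}[Sharp uniqueness classes]\label{thm:frac}
Let $M$ be a majorant.
\begin{itemize}
\item[(i)] If \eqref{eq:star} holds, then $M$ is a uniqueness majorant for every kernel $K(t;x,y)=J(t;x-y)$ satisfying \eqref{eq:up} and \eqref{eq:coer}. For such kernels and $s<\frac12$, any two solutions in $\cU$ with the same initial trace coincide.
\item[(ii)] If \eqref{eq:star} fails, then $\partial_tu+(-\Delta)^su=0$ has a solution $u\in\cU\cap C^\infty([0,T)\times\R^d)$ with
\[
u(0,\cdot)\equiv0,\qquad u\not\equiv0,\qquad|u(t,x)|\le M(t)\quad\text{in }(0,T)\times\R^d.
\]
\end{itemize}
In particular, solutions in $\cU$ to the fractional heat equation are determined by their initial trace if and only if $s<\frac12$.
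\end{theorem}

This answers the question of \cite[Remark 1.2]{LW25}. The class considered there is also local near $t=T$, which makes no difference, since $T$ may be decreased.

\begin{remark}
The function $\exp(1+t^{-\beta})$ satisfies \eqref{eq:star} exactly when $\beta(2s-1)<1$. Formally setting $s=1$ gives the threshold of \cite{ChKi94,Chu99} for \eqref{eq:heat}. For $s=\frac12$, solutions to the fractional heat equation are harmonic in $(t,x)$, and \eqref{eq:star} is the condition of Levinson's $\log\log$ theorem \cite{Lev40}. As in T\"acklind's work, the dichotomy comes from quasi-analyticity. Running the equation backwards costs a factor $e^{t|\xi|^{2s}}$ at frequency $\xi$, and the Fourier transform of a compactly supported test function can compensate this only if $2s<1$.
\end{remark}

\subsection{Optimality for bounded measurable coefficients}

In view of Theorem \ref{thm:frac}, one might expect \eqref{eq:one-sided} to be far from optimal. Our last result shows that it cannot be improved once translation invariance is dropped, even for small, smooth, time-independent perturbations of the kernel $c_{d,s}|x-y|^{-d-2s}$ of $(-\Delta)^s$.

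\begin{theorem}[Optimality of the tail condition]\label{thm:rough}
Let $s,\delta\in(0,1)$. Let $M$ be a majorant such that, for some $D\ge1$,
\begin{equation}\label{eq:doubling}
M(t/2)\le DM(t)\quad\text{for all }t\in(0,T),
\end{equation}
and suppose $\int_0^TM\d t=\infty$. Then there is a symmetric $Q\in C^\infty(\R^d\times\R^d)$ such that the kernel $K(x,y)=c_{d,s}|x-y|^{-d-2s}+Q(x,y)$ satisfies
\begin{equation}\label{eq:close}
(1-\delta)c_{d,s}\le K(x,y)|x-y|^{d+2s}\le(1+\delta)c_{d,s},
\end{equation}
and \eqref{eq:PDE} has a solution $u\in\cU\cap C([0,T]\times\R^d)\cap L^2((0,T);H^s_{\loc}(\R^d))$ with
\[
u(0,\cdot)\equiv0,\qquad u\not\equiv0,\qquad\nw{u(t)}\le M(t)\quad\text{in }(0,T).
\]
\end{theorem}

\begin{remark}
By Theorems \ref{thm:widder} and \ref{thm:rough}, a majorant with \eqref{eq:doubling} is a uniqueness majorant for all kernels satisfying \eqref{eq:up} and \eqref{eq:coer} if and only if it is integrable. For instance, the bound $\nw{u(t)}\le(t|\log t|)^{-1}$ near $t=0$ does not imply uniqueness for any $s$. The solution in Theorem \ref{thm:rough} satisfies the first two conditions in \eqref{eq:class} up to $t=0$.
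\end{remark}

\subsection{Outline}
Section \ref{sec:prelim} contains the solution concept and the results we quote. Theorems \ref{thm:widder}, \ref{thm:frac} and \ref{thm:rough} are proved in Sections \ref{sec:widder}, \ref{sec:frac} and \ref{sec:rough}, respectively. Appendix \ref{sec:app} proves a boundedness estimate at the initial level.

\section{Preliminaries}\label{sec:prelim}

We write $B_R=B_R(0)$, $\langle f,g\rangle=\int fg\d x$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\d x$. For $r>0$ let $w_r(x)=r^dw(rx)$. We will often use
\begin{equation}\label{eq:w}
w(x)\le(1+|x-y|)^{d+2s}w(y),\qquad w_r*w\le c\,(1+r^{-2s})\,w.
\end{equation}
For the second bound, note that $w(x-h)\le cw(x)$ if $|h|\le\frac12(1+|x|)$, and $w_r(h)\le cr^{-2s}w(x)$ otherwise. The bilinear form of $-\cL_t$ is
\[
\cE^{(t)}(u,v)=\frac12\iint_{\R^d\times\R^d}(u(x)-u(y))(v(x)-v(y))K(t;x,y)\d y\d x.
\]

\begin{definition}[global solution]\label{def:sol}
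Let $I$ be a bounded open interval. A function $u$ satisfying \eqref{eq:class} is a \emph{solution on $I$} if for every $\vp\in C_c^\infty(\R^d)$
\[
\tfrac{\mathrm d}{\mathrm dt}\langle u(t),\vp\rangle+\cE^{(t)}(u(t),\vp)=0\quad\text{in }\mathcal D'(I).
\]
We write $u\in\cU$ if $u$ is a solution on $(\eps,T)$ for every $\eps\in(0,T)$.
\end{definition}

By density this is the notion of \cite{LW25}, up to the normalizing factor $\frac12$ in $\cE^{(t)}$. If $u$ is a solution on $I$ and $\zeta\in C_c^\infty(\R^d)$, then \eqref{eq:up} gives
\begin{equation}\label{eq:lions}
\zeta u\in L^2(I;H^s)\cap L^\infty(I;L^2),\qquad\partial_t(\zeta u)\in L^2(I;H^{-s})+L^1(I;L^2).
\end{equation}
By the usual mollification in time, $u$ has a representative in $C(\overline I;L^2_{\loc}(\R^d))$, and localized truncations of $u$ are admissible test functions. We always use this representative.

We set $K(t)=K(T/2)$ for $t\notin(0,T)$, so that the equation makes sense at all times. The following facts are known.

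\begin{proposition}\label{prop:known}
Let $K$ satisfy \eqref{eq:up} and \eqref{eq:coer}. There is a function $p_{\tau,t}(x,y)$, $\tau<t$, with the following properties, where $P_{\tau,t}\mu(x)=\int p_{\tau,t}(x,y)\d\mu(y)$.
\begin{itemize}
\item[(P1)] If $f\in L^2(\R^d)$, then $P_{\tau,\cdot}f$ is a solution on every $(\tau,t_1)$ and takes the value $f$ at time $\tau$.
\item[(P2)] $0\le p_{\tau,t}(x,y)\le c\min\{(t-\tau)^{-d/2s},(t-\tau)|x-y|^{-d-2s}\}$ with $c=c(d,s,\lambda,\Lambda)$.
\item[(P3)] If $\mu\in\cM_w$, then $P_{\tau,\cdot}\mu$ is a solution on every $(\tau+\eps,t_1)$, $\eps>0$, and $P_{\tau,t}\mu\to\mu$ vaguely as $t\searrow\tau$.
\item[(P4)] The corresponding function $\tilde p$ for the kernel $K(-t;x,y)$ satisfies $\tilde p_{-t,-\tau}(y,x)=p_{\tau,t}(x,y)$.
\end{itemize}
Moreover, bounded solutions on $I$ are locally H\"older continuous in $I\times\R^d$.
\end{proposition}

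\begin{proof}
For (P1) and (P4) see \cite[Appendix A]{LW24} and \cite[Proposition 4.1, Remark 4.2]{LW25}. (P2) is \cite[Proposition 4.6]{LW25}, which builds on \cite{KW23}, and (P3) is \cite[Theorem 1.1(ii)]{LW25}. For the last claim see \cite{FeKa13} and \cite[Theorem 3.8]{LW24}.
\end{proof}

By (P2), $p_{\tau,t}(x,y)\le cw_r(x-y)$ with $r=(t-\tau)^{-1/2s}$. Hence \eqref{eq:w} yields
\begin{equation}\label{eq:P-upper}
\nw{P_{\tau,t}\mu}\le c\int w\d|\mu|\qquad\text{for }0\le\tau<t\le T,
\end{equation}
where $c=c(d,s,\lambda,\Lambda,T)$. We also need a version at the initial level of the local boundedness estimate of Kassmann and Weidner \cite{KW24}. It is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:bdd}
Let $K$ satisfy \eqref{eq:up} and \eqref{eq:coer}, and let $z$ be a solution on $(\tau,t_1)$ with $z(\tau)\le0$ in $B_{2R}$. There is $c=c(d,s,\lambda,\Lambda)$ such that for every $t\in[\tau,t_1]$
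\[
z(t)\le c\int_\tau^{t_1}\int_{\R^d}\frac{z_+(\sigma,y)}{(R+|y|)^{d+2s}}\d y\d\sigma\quad\text{a.e. in }B_R.
\]
\end{lemma}

\section{Widder-type theorem for signed solutions}\label{sec:widder}

In this section $K$ satisfies \eqref{eq:up} and \eqref{eq:coer}. The proof of Theorem \ref{thm:widder} has two steps. We first establish a maximum principle for data which are attained only vaguely. We then show that the negative part of a solution controls its positive part.

\subsection{A maximum principle}

Vague convergence of $u(t)$ to zero does not imply that $u_+(t)$ is small, so the equation cannot be tested with $u_+$ up to $t=0$. To get around this, we subtract the solution that starts from a localization of $u(\tau_n)$.

\begin{proposition}\label{prop:max}
Let $u\in\cU$ satisfy $\int_0^T\nw{u_+(t)}\d t<\infty$. Suppose that $u(\tau_n)\to\nu$ vaguely for some $\tau_n\searrow0$ and some Radon measure $\nu\le0$. Then $u\le0$.
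\end{proposition}

\begin{proof}
Fix $R\ge1$ and $\chi\in C_c(\R^d)$ with $\chi\ge0$ and $\chi=1$ in $B_{4R}$. Set $f_n=\chi u(\tau_n)\in L^2(\R^d)$ and $U_n(t)=P_{\tau_n,t}f_n$. By the uniform boundedness principle, $\sup_n\Vert f_n\Vert_{L^1}<\infty$. So \eqref{eq:P-upper} gives $\nw{U_n(t)}\le C_R$ for all $n$ and $t\in(\tau_n,T)$.

Fix $t\in(0,T)$. For large $n$, the function $u-U_n$ is a solution on $(\tau_n,t)$ which vanishes in $B_{4R}$ at time $\tau_n$. Lemma \ref{lem:bdd} with radius $2R$ gives
\begin{equation}\label{eq:max-1}
u(t)-U_n(t)\le h(t):=c\int_0^t\big(\nw{u_+(\sigma)}+C_R\big)\d\sigma\quad\text{a.e. in }B_{2R}.
\end{equation}
Let $0\le\psi\in C_c(B_{2R})$ and $\phi(\tau,y)=\int p_{\tau,t}(x,y)\psi(x)\d x$. By (P1), (P2) and (P4), $\phi$ is a bounded, nonnegative solution to the time-reversed equation for $\tau<t$. We may therefore take it to be continuous in $(-1,t)\times\R^d$. Since the $f_n$ are bounded in $L^1$ and supported in a fixed compact set,
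\[
\langle U_n(t),\psi\rangle=\langle f_n,\phi(\tau_n)\rangle\longrightarrow\int\chi\,\phi(0,\cdot)\d\nu\le0.
\]
Testing \eqref{eq:max-1} with $\psi$, we conclude that $u(t)\le h(t)$ a.e. in $B_{2R}$, for every $t\in(0,T)$.

Now apply Lemma \ref{lem:bdd} to the solution $u-h(\tau)$ on $(\tau,T)$. It follows that
\[
u\le h(\tau)+c\int_0^T\int_{\R^d}\frac{u_+(\sigma,y)}{(R+|y|)^{d+2s}}\d y\d\sigma\quad\text{a.e. in }(\tau,T)\times B_R.
\]
We let $\tau\searrow0$, so that $h(\tau)\to0$, and then $R\to\infty$. The integral tends to zero by dominated convergence.
\end{proof}

\subsection{A one-sided weighted estimate}

For nonnegative solutions, \eqref{eq:weighted} below is the time-insensitive estimate of \cite[Proposition 6.1]{LW24}.

\begin{lemma}\label{lem:weighted}
Let $u\in\cU$ and $0<\tau<t<T$. Then $\nw{u(\tau)}<\infty$ and $u(t)=P_{\tau,t}u(\tau)$. Moreover, there is $c=c(d,s,\lambda,\Lambda,T)$ such that
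\begin{equation}\label{eq:weighted}
\nw{u(t)}\le c\nw{u(\tau)},\qquad\nw{u(\tau)}\le c\big(\nw{u(t)}+\nw{u_-(\tau)}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\nw{u(\tau)}<\infty$ for a.e. $\tau$. For such $\tau$, (P3) and \eqref{eq:P-upper} allow us to apply Proposition \ref{prop:max}, with initial time $\tau$, to $\pm(u-P_{\tau,\cdot}u(\tau))$. Hence $u(t)=P_{\tau,t}u(\tau)$ and $\nw{u(t)}\le c\nw{u(\tau)}$ for all $t>\tau$. In particular $\nw{u(t)}$ is finite at all times, and so the argument applies to every $\tau$.

We use this representation for the constant solution $1$ of the time-reversed equation. By (P4) it gives $\int p_{\tau,t}(x,y)\d x=1$. By (P2), there is $L=L(d,s,\lambda,\Lambda,T)$ such that the region $|x-y|>L$ contributes at most $\frac12$ to this integral. Thus
\[
\int p_{\tau,t}(x,y)w(x)\d x\ge\tfrac12(1+L)^{-d-2s}w(y).
\]
Together with \eqref{eq:P-upper}, this shows
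\[
\nw{u_+(\tau)}\le c\nw{P_{\tau,t}u_+(\tau)}=c\nw{u(t)+P_{\tau,t}u_-(\tau)}\le c\big(\nw{u(t)}+\nw{u_-(\tau)}\big).\qedhere
\]
\end{proof}

\subsection{Proof of the Widder-type theorem}

\begin{proof}[Proof of Theorem \ref{thm:widder}]
The implication (a)$\Rightarrow$(c) follows from \eqref{eq:P-upper}.

Assume (c) and set $v=-u-P_{0,\cdot}\nu_-$. Then $v_+\le u_-$. By (P3), $v\in\cU$ and $v(\tau_n)\to-\nu_+$ vaguely. Proposition \ref{prop:max} gives $v\le0$. Hence $u_-(t)\le P_{0,t}\nu_-$, and (b) follows from \eqref{eq:P-upper}.

Assume (b). By the second estimate in \eqref{eq:weighted} with $t=T/2$, the norms $\nw{u(\tau_n)}$ are bounded along some sequence $\tau_n\searrow0$. By the first estimate, $\sup_{(0,T)}\nw{u(t)}<\infty$. A subsequence of $u(\tau_n)$ converges vaguely to a Radon measure $\mu$, and $\mu\in\cM_w$ by lower semicontinuity. Proposition \ref{prop:max}, applied to $\pm(u-P_{0,\cdot}\mu)$, gives \eqref{eq:rep}. By (P3), $\mu$ is the initial trace of $u$. This proves (a).

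In the situation of (ii), \eqref{eq:weighted} shows that $u_1,u_2\in L^1((0,T);L^1(\R^d;w))$. So Proposition \ref{prop:max} applies to $u_1-u_2$.
\end{proof}

\section{Uniqueness classes for the fractional heat equation}\label{sec:frac}

To a majorant $M$ we associate the function
\[
\omega(r)=\inf_{0<t<T}\big(\log M(t)+tr^{2s}\big),\qquad r\ge0.
\]
Note that $\omega\ge1$, that $\omega$ is nondecreasing, and that $\omega(r)r^{-2s}$ is nonincreasing. We first express \eqref{eq:star} in terms of $\omega$, and then prove the two parts of Theorem \ref{thm:frac} in that form.

\subsection{An integral criterion}

\begin{lemma}\label{lem:criterion}
Condition \eqref{eq:star} holds if and only if
\begin{equation}\label{eq:omega}
\sum_{n\ge1}2^{-n}\omega(2^n)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=\log M$. The set $\{t\in(0,T):m(t)>tr^{2s}\}$ is an interval with endpoints $0$ and $\vartheta(r)$, and there is $r_o\ge1$ such that $\vartheta(r)<T$ for $r\ge r_o$. For these $r$ we claim that
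\[
\vartheta(r)r^{2s}\le\omega(r)\le2\vartheta(r)r^{2s}.
\]
The upper bound follows by letting $t\searrow\vartheta(r)$ in the definition of $\omega$. For the lower bound only times $t<\vartheta(r)$ need to be considered, and then $m(t)\ge m(t')>t'r^{2s}$ for all $t'\in(t,\vartheta(r))$.

By monotonicity, \eqref{eq:omega} is equivalent to $\int_{r_o}^\infty\omega(r)r^{-2}\d r<\infty$. By the claim and Fubini's theorem, this is equivalent to
\[
\int_0^T\int_{r_o}^{\max\{r_o,(m(t)/t)^{1/2s}\}}r^{2s-2}\d r\d t<\infty.
\]
Evaluating the inner integral gives \eqref{eq:star}. For $s=\frac12$ we use here that $|\log t|$ is integrable.
\end{proof}

\subsection{Uniqueness for translation invariant kernels}

\begin{proposition}\label{prop:unique}
Let $K(t;x,y)=J(t;x-y)$ satisfy \eqref{eq:up} and \eqref{eq:coer}, and assume \eqref{eq:omega}. If $u\in\cU$ satisfies $\nw{u(t)}\le M(t)$ and $u(t)\to0$ in $\mathcal D'(\R^d)$ as $t\searrow0$, then $u\equiv0$.
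\end{proposition}

\begin{proof}
We construct mollifiers $\Phi$ such that $\nw{u(t)*\Phi}$ stays bounded as $t\searrow0$. In this proof $\vp_r=r^d\vp(r\,\cdot)$. By \eqref{eq:w},
\begin{equation}\label{eq:young}
\nw{f*g}\le c\nw{f}\qquad\text{whenever }|g|\le w_r\text{ for some }r\ge1.
\end{equation}

\emph{Step 1: bounded frequencies.} Since $J(t;\cdot)$ is even, for a Schwartz function $\vp$ we have
\[
\cL_t\vp(x)=\frac12\int\big(\vp(x+h)+\vp(x-h)-2\vp(x)\big)J(t;h)\d h.
\]
Using Taylor's formula for $|h|\le1$ and \eqref{eq:w} for $|h|>1$, we find $|\cL_t\vp|\le C_\vp w$, where $C_\vp=c\sup\big((|\vp|+|D^2\vp|)/w\big)$. This uses only the scale invariant bound \eqref{eq:up}. Hence
\begin{equation}\label{eq:Lphi}
|\cL_t\vp_r|\le C_\vp r^{2s}w_r.
\end{equation}
For $\vp\in C_c^\infty(\R^d)$ we have $\cE^{(t)}(u,\vp)=-\langle u,\cL_t\vp\rangle$. Testing the equation with $\vp(x-\cdot)$ gives
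\begin{equation}\label{eq:conv}
u(t)*\vp-u(\tau)*\vp=\int_\tau^tu(\sigma)*\cL_\sigma\vp\d\sigma,\qquad0<\tau<t<T.
\end{equation}
By \eqref{eq:Lphi} and density, this extends to all Schwartz functions $\vp$.

Let $\rho$ be a real Schwartz function such that $\hat\rho=1$ in $B_1$ and $\hat\rho$ is supported in $B_2$. For $r\ge1$ set $u^{(r)}=u*\rho_r$. Since $\rho_r=\rho_r*\rho_{2r}$, we have $u*\cL_\sigma\rho_r=u^{(r)}*\cL_\sigma\rho_{2r}$. So \eqref{eq:young}--\eqref{eq:conv} give, for some $c_1=c_1(d,s,\Lambda)\ge1$,
\[
\nw{u^{(r)}(\tau)}\le cM(t)+c_1r^{2s}\int_\tau^t\nw{u^{(r)}(\sigma)}\d\sigma.
\]
Gronwall's inequality, backwards in time, yields $\nw{u^{(r)}(\tau)}\le cM(t)e^{c_1tr^{2s}}$ for $\tau<t$. The same bound holds for $\tau\ge t$, because $M$ is nonincreasing. Taking the infimum over $t$, we obtain
\begin{equation}\label{eq:band}
\sup_{0<\tau<T}\nw{u^{(r)}(\tau)}\le c\,e^{c_1\omega(r)}\qquad\text{for all }r\ge1.
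\end{equation}

\emph{Step 2: the mollifier.} We use the classical construction by infinite convolution, cf.\ \cite{Ing34}. By dilating a standard mollifier, we find $L>0$ and a probability density $\theta\in C_c^\infty(B_L)$ with $|\hat\theta(\xi)|\le e^{-1}$ for $|\xi|\ge1$. Put $k_n=\lceil c_1\omega(2^{n+2})\rceil+dn$. Given $\eps\in(0,1)$, by \eqref{eq:omega} there is $n_o\ge1$ such that $L\sum_{n\ge n_o}k_n2^{-n}<\eps$. Then
\[
\hat\phi(\xi)=\prod_{n\ge n_o}\hat\theta(2^{-n}\xi)^{k_n}
\]
defines a probability measure $\phi$ supported in $B_\eps$. It has a smooth density, because one of its convolution factors does. All derivatives of $\hat\phi$ are bounded by $1$, and $|\hat\phi(\xi)|\le e^{-k_n}$ if $|\xi|\ge2^n$ and $n\ge n_o$. Let $\Phi$ be the convolution of $d+3$ copies of $\phi$. By Leibniz' rule, $|\partial^\alpha\hat\Phi|\le c|\hat\phi|$ for $|\alpha|\le d+2$. We decompose
\[
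\Phi=\Phi*\rho_{2^{n_o}}+\sum_{n\ge n_o}\Phi^n,\qquad\Phi^n:=\Phi*(\rho_{2^{n+1}}-\rho_{2^n}).
\]
The Fourier transform of $\Phi^n$ is supported in $\{2^n\le|\xi|\le2^{n+2}\}$, and its derivatives up to order $d+2$ are bounded by $ce^{-k_n}$. Therefore $|\Phi^n|\le c2^{nd}e^{-k_n}w$ and $u*\Phi^n=u^{(2^{n+2})}*\Phi^n$. By \eqref{eq:young} and \eqref{eq:band},
\[
\sup_{0<t<T}\nw{u(t)*\Phi}\le C(\Phi)e^{c_1\omega(2^{n_o})}+c\sum_{n\ge n_o}2^{nd}e^{-dn}<\infty.
\]

\emph{Step 3: conclusion.} The function $U=u*\Phi$ and its gradient are bounded on each set $(\tau,T)\times B_R$ with $\tau>0$. By \eqref{eq:conv}, applied to $\Phi*\vp$, we have $U\in\cU$. For $\psi\in C_c(\R^d)$ the function $\Phi(-\,\cdot)*\psi$ belongs to $C_c^\infty(\R^d)$, so
\[
\langle U(t),\psi\rangle=\langle u(t),\Phi(-\,\cdot)*\psi\rangle\to0\quad\text{as }t\searrow0.
\]
By Step 2, Proposition \ref{prop:max} applies to $\pm U$, and hence $u*\Phi\equiv0$. Since $\Phi$ is a probability density supported in $B_{(d+3)\eps}$, letting $\eps\to0$ gives $u\equiv0$.
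\end{proof}

\subsection{Solutions with zero initial datum}

By the Paley--Wiener theorem, data supported far to the right have Fourier transforms with fast exponential decay in a half-plane. We construct a transform which decays faster than every exponential, and so behaves like a datum placed at infinity. Contour integrals are used for a similar purpose in \cite{ChKi94}.

\begin{proposition}\label{prop:nonunique}
If \eqref{eq:omega} fails, then there is a solution as in Theorem \ref{thm:frac}(ii).
\end{proposition}

\begin{proof}
\emph{Step 1: a holomorphic function.} For $n\ge1$ let $a_n=\omega(2^n)-\omega(2^{n-1})$, so that $0\le a_n\le\omega(1)4^{sn}$. Since $\sum2^{-n}\omega(2^n)=\omega(1)+2\sum2^{-n}a_n$, we have $\sum2^{-n}a_n=\infty$. The function
\[
\Psi(z)=-\sum_{n\ge1}\frac{a_n}{2^n}\,\frac{z^2}{2^n+z}
\]
is holomorphic in $\{\Re z>-1\}$, and $|\Psi(z)|\le c|z|^2$ for $\Re z\ge0$. For real $\xi$ with $|\xi|\ge1$, the monotonicity of $\omega(r)r^{-2s}$ gives
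\[
\Re\Psi(i\xi)=\sum_{n\ge1}\frac{a_n\xi^2}{4^n+\xi^2}\le\sum_{2^n\le|\xi|}a_n+\omega(|\xi|)\sum_{2^n>|\xi|}\Big(\frac{2^n}{|\xi|}\Big)^{2s-2}\le c_2\,\omega(|\xi|).
\]
As $\omega\ge1$, the resulting bound holds for all $\xi\in\R$ after enlarging $c_2$. If $z=\varrho e^{i\vartheta}$ with $|\vartheta|\le\frac\pi4$, then
\[
\Re\frac{z^2}{2^n+z}=\frac{2^n\varrho^2\cos2\vartheta+\varrho^3\cos\vartheta}{|2^n+z|^2}\ge\frac{\varrho^3}{\sqrt2\,(2^n+\varrho)^2},
\]
and therefore $\Re\Psi(z)\le-\frac\varrho6\sum_{2^n\le\varrho}2^{-n}a_n$. Define
\[
F(z)=\frac{e^{\Psi(z)/c_2}}{\pi(1+z)^2}.
\]
Then $F(\bar z)=\overline{F(z)}$. By the definition of $\omega$ and the divergence of $\sum2^{-n}a_n$,
\begin{align}
|F(i\xi)|e^{-t|\xi|^{2s}}&\le\frac{M(t)}{\pi(1+\xi^2)}&&\text{for }\xi\in\R,\ t\in(0,T),\label{eq:F1}\\
|F(z)|&\le C_Ne^{-N|z|}&&\text{for }|\arg z|\le\tfrac\pi4\text{ and every }N>0.\label{eq:F2}
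\end{align}

\emph{Step 2: the solution.} For $t\in(0,T)$ and $x\in\R^d$ we set
\[
u(t,x)=\int_\R e^{ix_1\xi-t|\xi|^{2s}}F(i\xi)\d\xi=2\Re\int_0^\infty g(\xi)\d\xi,\qquad g(\zeta):=e^{ix_1\zeta-t\zeta^{2s}}F(i\zeta).
\]
By \eqref{eq:F1}, $|u(t,x)|\le M(t)$. Using \eqref{eq:F1} at time $\eps/2$, we see that all derivatives of $u$ are bounded in $(\eps,T)\times\R^d$. Since $(-\Delta)^se^{ix_1\xi}=|\xi|^{2s}e^{ix_1\xi}$, the function $u$ is a classical solution to the fractional heat equation, and it belongs to $\cU$. As $F$ has no zeros, $u(t)\not\equiv0$ for every $t\in(0,T)$.

\emph{Step 3: the initial datum.} Fix $(t,x)$ and consider the sector $\Sigma=\{-\frac\pi4\le\arg\zeta\le0\}$, in which $\Re\zeta^{2s}\ge0$ and $\Re(i\zeta)\ge0$. The function $(1+i\zeta)^2g(\zeta)$ is continuous in $\Sigma$, holomorphic in its interior, and bounded by $Ce^{C|\zeta|^2}$. By \eqref{eq:F1} and \eqref{eq:F2} it is bounded on both boundary rays. The opening of $\Sigma$ is $\frac\pi4$, so the Phragm\'en--Lindel\"of principle shows that it is bounded in $\Sigma$. Hence $g(\zeta)=O(|\zeta|^{-2})$, and we may rotate the path of integration:
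\[
u(t,x)=2\Re\int_0^{\infty e^{-i\pi/4}}e^{ix_1\zeta-t\zeta^{2s}}F(i\zeta)\d\zeta.
\]
By \eqref{eq:F2}, the right-hand side is smooth in $[0,T)\times\R^d$. At $t=0$ we substitute $z=i\zeta$ and rotate once more, using \eqref{eq:F2}:
\[
u(0,x)=2\Re\Big(-i\int_0^{\infty e^{i\pi/4}}e^{x_1z}F(z)\d z\Big)=2\Re\Big(-i\int_0^\infty e^{x_1z}F(z)\d z\Big).
\]
The last integral is real. Therefore $u(0,x)=0$ for all $x\in\R^d$.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
The first claim in (i) and part (ii) follow from Lemma \ref{lem:criterion} and Propositions \ref{prop:unique} and \ref{prop:nonunique}. By Lemma \ref{lem:weighted}, every $u\in\cU$ admits the majorant $M(t)=e+\sup_{t\le\sigma<T}\nw{u(\sigma)}$. Applying this to the difference of two solutions gives uniqueness in $\cU$ for $s<\frac12$. For $s\ge\frac12$, the majorant $\exp\exp(1/t)$ violates \eqref{eq:star}.
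\end{proof}

\section{Non-uniqueness for bounded measurable coefficients}\label{sec:rough}

In this section we prove Theorem \ref{thm:rough}. The solution is built from groups of wave packets, whose frequency and distance from the origin increase. The perturbation $Q$ turns the $(n+1)$-th group into a source term for the $n$-th. The lifetimes of the groups are summable, so this chain can start from infinity at time zero. Since $Q$ is symmetric, each group also acts on the next one, but this will only cause a bounded error.

We extend $M$ by its limit $M(T-)$ to $[T,\infty)$, so that \eqref{eq:doubling} holds for all $t>0$. Constants may depend on $d,s,M,D$, but not on the indices $j$ and $n$.

\subsection{Wave packets}

Let $S_t=e^{-t(-\Delta)^s}$ and let $\mathbf e$ be a unit vector. For $j\ge1$ put $x_j=2^j\mathbf e$ and $\xi_j=A2^{j/2s}\mathbf e$. We fix $A=A(s)$ so large that the balls $B_1(\pm\xi_j)$ are pairwise disjoint and $2^{j+1}\le|\xi|^{2s}\le c2^j$ in $B_1(\pm\xi_j)$. Let $\vp$ be a real Schwartz function with $\Vert\vp\Vert_{L^2}^2=2$ and $\hat\vp$ supported in $B_1$. Define
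\[
\vp_j(x)=\vp(x-x_j)\cos\big(\xi_j\cdot(x-x_j)\big),\qquad\gamma_j(t)=\langle\vp_j,S_t\vp_j\rangle.
\]
The Fourier transform of $\vp_j$ is supported in $B_1(\xi_j)\cup B_1(-\xi_j)$, and $\Vert\vp_j\Vert_{L^2}=1$. By Plancherel's theorem, $\gamma_j$ is decreasing and
\begin{equation}\label{eq:packet-1}
\int\vp_j\d x=0,\qquad\langle\vp_i,S_t\vp_j\rangle=0\ \text{ for }i\ne j,\qquad e^{-c2^jt}\le\gamma_j(t)\le e^{-2^jt}.
\end{equation}
For $|\xi|\ge1$, each $\xi$-derivative of $e^{-t|\xi|^{2s}}$ is bounded by a multiple of $e^{-t|\xi|^{2s}/2}$, uniformly in $t\ge0$. Integrating by parts in the inversion formula, we get for all $m\in\N$ and all multi-indices $\alpha$
\begin{equation}\label{eq:packet-2}
|\partial^\alpha S_t\vp_j(x)|\le c_{\alpha,m}2^{j|\alpha|/2s}e^{-2^jt}(1+|x-x_j|)^{-m},\qquad t\ge0.
\end{equation}
In particular, by \eqref{eq:w},
\begin{equation}\label{eq:packet-3}
\nw{S_t\vp_j}\le c\,w(x_j)e^{-2^jt},\qquad\sum_{j\ge1}w(x_j)|\vp_j|\le c_3w.
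\end{equation}

The amplitudes will be given by $\beta_j=M(2^{-j})-M(2^{-j+1})$. They satisfy
\begin{equation}\label{eq:beta}
0\le\beta_j\le cD^j,\qquad\sum_{j\ge1}2^{-j}\beta_j=\infty,\qquad\sum_{j\ge1}\beta_je^{-2^jt}\le cM(t)\ \text{ for }t>0.
\end{equation}
The first property is due to \eqref{eq:doubling}. The second holds because $M$ is not integrable and $\sum2^{-j}M(2^{-j})=M(1)+2\sum2^{-j}\beta_j$. For the third, the $\beta_j$ with $2^jt\le1$ add up to at most $M(t)$, while $\beta_j\le D(2^jt)^{\log_2D}M(t)$ if $2^jt>1$.

\subsection{Construction of the kernel}

We split $\{1,2,\dots\}$ into consecutive finite blocks $I_1,I_2,\dots$ and choose numbers $\eps_n>0$ by induction, starting from $\eps_0=1$. Suppose that $I_1,\dots,I_{n-1}$ and $\eps_{n-1}$ are given. By \eqref{eq:packet-1} and \eqref{eq:beta}, we can take $I_n$ so long that
\[
\eta_n:=\Big(\eps_{n-1}\sum_{j\in I_n}\beta_j\int_0^\infty\gamma_j\d t\Big)^{-1}\le(2D)^{-n}.
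\]
Note that $j\ge n$ for $j\in I_n$. We define the Schwartz functions
\[
V_n=\eta_n\sum_{j\in I_n}\frac{\beta_j}{w(x_j)}\vp_j,\qquad b_n=\sum_{j\in I_n}w(x_j)\vp_j,
\]
and then choose $\eps_n\le\frac12\eps_{n-1}$ so small that
\begin{equation}\label{eq:eps}
\eps_n|V_n|\le\frac{\delta c_{d,s}}{2c_3}2^{-n}w,\qquad\eps_n\Vert V_n\Vert_{L^2}^2\le2^{-n}.
\end{equation}
By \eqref{eq:packet-3}, $|b_n|\le c_3w$. Moreover, $1+|x-x_j|\ge2^j/(1+R)$ for $x\in B_R$, and $\beta_j/w(x_j)$ grows at most geometrically. Taking $m$ large in \eqref{eq:packet-2}, we obtain
\begin{equation}\label{eq:local}
\sup_{t\ge0}\Vert S_tV_n\Vert_{C^k(B_R)}+\Vert b_n\Vert_{C^k(B_R)}\le c_{k,R}2^{-n}\qquad\text{for all }k\in\N,\ R>0.
\end{equation}
We set
\[
Q(x,y)=\sum_{n\ge1}\eps_n\big(V_n(x)b_{n+1}(y)+b_{n+1}(x)V_n(y)\big).
\]
This function is symmetric, and it is smooth by \eqref{eq:local}. By \eqref{eq:eps},
\begin{equation}\label{eq:Q}
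|Q(x,y)|\le\delta c_{d,s}w(x)w(y)\le\delta c_{d,s}|x-y|^{-d-2s},
\end{equation}
which gives \eqref{eq:close}. By \eqref{eq:packet-1} we have $\int Q(x,y)\d y=0$. Hence the operator with kernel $K$ is
\begin{equation}\label{eq:L}
\cL=-(-\Delta)^s+\cQ,\qquad\cQ f=\sum_{n\ge1}\eps_n\big(\langle b_{n+1},f\rangle V_n+\langle V_n,f\rangle b_{n+1}\big).
\end{equation}

\subsection{Construction of the time profiles}

Let $G_n(t)=0$ for $t\le0$, and
\[
G_n(t)=\eps_{n-1}\langle b_n,S_tV_n\rangle=\eps_{n-1}\eta_n\sum_{j\in I_n}\beta_j\gamma_j(t)\quad\text{for }t>0.
\]
By the choice of $\eta_n$, this is a bounded probability density, and it is decreasing in $(0,\infty)$. From \eqref{eq:packet-1}, \eqref{eq:packet-3} and \eqref{eq:beta} we obtain
\begin{equation}\label{eq:G}
G_n(t)\le c\,\eps_{n-1}\eta_nM(t),\qquad\nw{S_tV_n}\le c\,\eta_nM(t),\qquad\int_0^\infty\nw{S_tV_n}\d t\le\frac c{\eps_{n-1}}.
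\end{equation}

\begin{lemma}\label{lem:H}
There are continuous probability densities $H_n$, $n\ge0$, supported in $[0,\infty)$, such that
\[
H_n=G_{n+1}*H_{n+1},\qquad\int_0^\infty tH_n(t)\d t\le c2^{-n},\qquad H_n\le c\,\eps_n2^{-n}M\ \text{ a.e. in }(0,\infty).
\]
\end{lemma}

\begin{proof}
Let $X_1,X_2,\dots$ be independent random variables with densities $G_1,G_2,\dots$. By \eqref{eq:packet-1}, $\int_0^\infty t\gamma_j\d t\le c2^{-j}\int_0^\infty\gamma_j\d t$, so that $\mathbb EX_n\le c2^{-n}$. Hence $Y_n=\sum_{i\ge1}X_{n+i}$ is almost surely finite and $\mathbb EY_n\le c2^{-n}$. Each $Y_n=X_{n+1}+Y_{n+1}$ has a density $H_n$, and $H_n=G_{n+1}*H_{n+1}$. This convolution is continuous, since $G_{n+1}$ is bounded.

Almost surely there is $i\ge1$ with $X_{n+i}\ge2^{-i}Y_n$. The variable $Z=Y_n-X_{n+i}$ is independent of $X_{n+i}$. So for every Borel set $E\subset(0,\infty)$,
\[
\mathbb P\big(Y_n\in E,\ X_{n+i}\ge2^{-i}Y_n\big)=\mathbb E\int_EG_{n+i}(t-Z)\mathbf 1_{\{t-Z\ge2^{-i}t\}}\d t\le\int_EG_{n+i}(2^{-i}t)\d t.
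\]
Summing over $i$ and using \eqref{eq:G} and \eqref{eq:doubling}, we get for a.e. $t>0$
\[
H_n(t)\le\sum_{i\ge1}G_{n+i}(2^{-i}t)\le c\,\eps_n\sum_{i\ge1}(2D)^{-n-i}D^iM(t)\le c\,\eps_n2^{-n}M(t).\qedhere
\]
\end{proof}

\subsection{Proof of the optimality result}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
For $n\ge1$ let
\[
v_n(t)=\int_0^tH_n(\sigma)S_{t-\sigma}V_n\d\sigma,\qquad\text{so that}\qquad\partial_tv_n+(-\Delta)^sv_n=H_nV_n,\quad v_n(0)=0.
\]
We split the integral at $\sigma=t/2$. By \eqref{eq:G}, Lemma \ref{lem:H} and \eqref{eq:doubling},
\[
\nw{v_n(t)}\le c\,\eta_nM(t/2)+c\,\frac{\eps_n}{\eps_{n-1}}2^{-n}M(t/2)\le c\,2^{-n}M(t).
\]
By \eqref{eq:local} we also have $\Vert v_n(t)\Vert_{C^1(B_R)}\le c_R2^{-n}$ for all $t\ge0$. Consequently, $v=\sum_{n\ge1}v_n$ is continuous in $[0,T]\times\R^d$, belongs to $L^\infty((0,T);C^1(B_R))$ for every $R$, and satisfies $v(0)=0$ and $\nw{v(t)}\le cM(t)$.

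For $t>0$ the series converges in $L^1(\R^d;w)$. The orthogonality in \eqref{eq:packet-1} therefore gives
\begin{equation}\label{eq:chain}
\eps_n\langle b_{n+1},v(t)\rangle=\eps_n\langle b_{n+1},v_{n+1}(t)\rangle=(G_{n+1}*H_{n+1})(t)=H_n(t),
\end{equation}
as well as $|\langle V_n,v(t)\rangle|=|\langle V_n,v_n(t)\rangle|\le\Vert V_n\Vert_{L^2}^2$. The bounds above allow us to sum the weak formulations for the $v_n$ on each interval $(\eps,T)$. In view of \eqref{eq:L} and \eqref{eq:chain}, we arrive at
\[
\partial_tv+(-\Delta)^sv=\sum_{n\ge1}H_nV_n=\cQ v-f,\qquad f(t):=\sum_{n\ge1}\eps_n\langle V_n,v_n(t)\rangle b_{n+1}.
\]

It remains to remove the error $f$. Let $X=L^2(\R^d)\cap C_0(\R^d)$. By \eqref{eq:eps} and $|b_n|\le c_3w$, we have $f\in C([0,T];X)$. The operator $\cQ$ is bounded on $X$ by \eqref{eq:Q}, and $S_t$ is a strongly continuous contraction semigroup on $X$. Picard iteration yields $z\in C([0,T];X)$ with
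\[
z(t)=\int_0^tS_{t-\sigma}\big(\cQ z(\sigma)+f(\sigma)\big)\d\sigma.
\]
By Plancherel's theorem, $z\in L^2((0,T);H^s(\R^d))$, and $\partial_tz+(-\Delta)^sz=\cQ z+f$ holds weakly. Hence $u=v+z$ solves $\partial_tu-\cL u=0$. It has the asserted regularity, $u(0)=0$, and $\nw{u(t)}\le CM(t)$.

Finally, by \eqref{eq:chain} and Lemma \ref{lem:H},
\[
c_3\int_0^T\nw{v(t)}\d t\ge\frac1{\eps_n}\int_0^TH_n\d t\ge\frac{1-c2^{-n}/T}{\eps_n}\longrightarrow\infty\quad\text{as }n\to\infty.
\]
Since $z$ is bounded, $u\not\equiv0$. Dividing $u$ by $C$ completes the proof.
\end{proof}

\appendix

\section{Boundedness of solutions up to the initial level}\label{sec:app}

We use De Giorgi's iteration. The device of absorbing the far part of the tail into a time-dependent level is taken from \cite{KW24}.

\begin{proof}[Proof of Lemma \ref{lem:bdd}]
By scaling we may assume $R=1$ and $\tau=0$. Set
\[
A=\int_0^{t_1}\nw{z_+(t)}\d t,\qquad S(\rho)=\esssup_{(0,t_1)\times B_\rho}z_+.
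\]
Fix $1\le\rho<\rho'\le2$. Let $\sigma=\rho'-\rho$, $\rho_j=\rho+2^{-j-1}\sigma$ for $j\ge0$, and $E=\sup_t\int_{B_{\rho'}}z_+(t)\d x<\infty$. If $x\in B_{\rho_0}$ and $|y|\ge\rho'$, then $|x-y|\ge\sigma(1+|y|)/8$. Therefore
\begin{equation}\label{eq:level}
\int_{\R^d\setminus B_{\rho'}}z_+(t,y)K(t;x,y)\d y\le\ell'(t),\qquad\ell(t):=\Lambda\Big(\frac8\sigma\Big)^{d+2s}\int_0^t\nw{z_+(t')}\d t'.
\end{equation}
Let $k>E/(4|B_2|)$ and define
\[
v_j=\big(z-\ell(t)-(1-2^{-j})k\big)_+,\qquad Y_j=\int_0^{t_1}\int_{B_{\rho_j}}v_j^2\d x\d t.
\]
Let $0\le\eta\le1$ be a smooth cutoff supported in $B_{(\rho_j+\rho_{j+1})/2}$, with $\eta=1$ in $B_{\rho_{j+1}}$ and $|\nabla\eta|\le c2^j/\sigma$. Write $v=v_{j+1}$. Since $\eta v$ vanishes at $t=0$, testing with $\eta^2v$ (see \eqref{eq:lions}) gives
\[
\frac12\int(\eta v)^2(t)\d x+\int_0^t\Big(\ell'\int\eta^2v\d x+\cE^{(t')}(z,\eta^2v)\Big)\d t'=0.
\]
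We have the pointwise inequality
\[
(z(x)-z(y))\big(\eta^2v(x)-\eta^2v(y)\big)\ge\big(\eta v(x)-\eta v(y)\big)^2-v(x)v(y)\big(\eta(x)-\eta(y)\big)^2.
\]
To integrate the last term, we distinguish whether both points lie in $B_{\rho_j}$, or one of them lies in $B_{\rho'}\setminus B_{\rho_j}$, or one of them lies outside $B_{\rho'}$. By \eqref{eq:up}, \eqref{eq:level} and $v\le z_+$,
\begin{align*}
\frac12\iint v(x)v(y)&\big(\eta(x)-\eta(y)\big)^2K\d y\d x\\
&\le c\Big(\frac{2^j}\sigma\Big)^{d+2}\int_{B_{\rho_j}}(v^2+Ev)\d x+\ell'\int\eta^2v\d x.
\end{align*}
The terms containing $\ell'$ cancel. Moreover $v_j\ge2^{-j-1}k$ on $\{v>0\}$, so $Ev\le c2^jv_j^2$. Using \eqref{eq:coer} on arbitrarily large balls, we obtain
\[
\mathcal N:=\sup_t\int(\eta v)^2\d x+\int_0^{t_1}[\eta v]^2_{H^s(\R^d)}\d t\le c\,2^{j(d+3)}\sigma^{-d-2}Y_j.
\]
Let $q=2+4s/d$ and $\kappa=1-2/q$. The Gagliardo--Nirenberg inequality $\Vert f\Vert_{L^q}^q\le c[f]_{H^s}^2\Vert f\Vert_{L^2}^{q-2}$ gives $\Vert\eta v\Vert^2_{L^q((0,t_1)\times\R^d)}\le c\mathcal N$. By the inequalities of H\"older and Chebyshev,
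\[
Y_{j+1}\le c\,\mathcal N\big(4^{j+1}k^{-2}Y_j\big)^\kappa\le c\,2^{j(d+5)}\sigma^{-d-2}k^{-2\kappa}Y_j^{1+\kappa}.
\]
Put $\gamma=(d+2)/\kappa$. By fast geometric convergence \cite[Lemma 7.1]{Giu03}, $Y_j\to0$ provided that $k^2\ge c\sigma^{-\gamma}Y_0$. Hence
\[
S(\rho)\le c\,\sigma^{-d-2s}A+\frac E{4|B_2|}+c\,\sigma^{-\gamma/2}Y_0^{1/2}.
\]
In particular $S(\frac32)<\infty$. Now $E\le|B_2|S(\rho')$ and $Y_0\le cS(\rho')A$. Young's inequality gives
\[
S(\rho)\le\tfrac12S(\rho')+c\,(\rho'-\rho)^{-\gamma}A\qquad\text{for }1\le\rho<\rho'\le\tfrac32.
\]
Iterating this estimate \cite[Lemma 6.1]{Giu03} yields $S(1)\le cA$. Since $z\in C([0,t_1];L^2_{\loc}(\R^d))$, the bound holds at every time.
\end{proof}

\end{document}
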